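\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tP}{\tilde\Pi(du,dv)}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Yaglom limits of refracted Lévy processes in a half-line:\\ existence and rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a refracted Lévy process killed below a fixed level, and at state-dependent rate above it. We give necessary and sufficient conditions for a Yaglom limit to exist, to be attained in total variation, and to be attained at exponential rate, and we find the optimal rate. When the limit exists, the survival probability is asymptotic to a multiple of $t^{-\alpha}e^{-\sigma t}$, with $\alpha\in\{0,\frac12,\frac32\}$. Samanta and Watson treated the case $\alpha=0$ under assumptions on the mean and the Lévy measures, which we remove. The proofs rest on a Fourier Tauberian argument and on quasi-compactness.
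\end{abstract}

\section{Introduction}

Suppose that a Markov process $V$ moves in an interval $E$ until it is killed at time $\tau_\partial$, and let
\[
 \mu_t^x=\P_x(V_t\in\cdot\mid t<\tau_\partial).
\]
A probability measure on $E$ is the \emph{Yaglom limit} of $V$ if it is the weak limit of $\mu^x_t$ as $t\to\infty$, for every $x\in E$. One would like to know whether this limit exists, whether it is attained in total variation, and how quickly. We answer these questions for a refracted Lévy process in a half-line, a problem first considered by Samanta and Watson \cite{SW}.

Let $X$ and $Y$ be spectrally negative Lévy processes, neither with monotone paths. We write $\psi_X$, $\Pi_X$ and $W_X^{(q)}$ for the Laplace exponent, Lévy measure and scale functions of $X$, and $\Phi_X(q)$ for the largest root of $\psi_X=q$; see \cite{Kyp}. The number $c_X=\lim_{\lambda\to\infty}\psi_X(\lambda)/\lambda$ is the drift of $X$ if it has bounded variation, and is infinite otherwise. We use the same notation for $Y$.

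The \emph{refracted Lévy process} $U$ of \cite{KL,NY} is a Feller process which moves as $X$ in $(0,\infty)$, moves as $Y$ in $(-\infty,0)$, and spends no time at zero. Its construction in \cite{NY} supposes that $X$ has no Gaussian component. We follow this convention until Appendix~\ref{s:gauss}, where it is lifted. Fix $b<0$ and $q_X,q_Y\ge0$. Let $V$ be the process $U$ killed at rate $q_X$ above zero, at rate $q_Y$ below zero, and on first passage below $b$. Its semigroup is
\[
 Q_tf(x)=\E_x[f(V_t);\,t<\tau_\partial],\qquad x\in E=(b,\infty).
\]

Some notation is needed to state the results. Write $\psi=\psi_X$, let $\theta_*$ be the minimiser of $\psi$ on $[0,\infty)$, and put
\[
 \rho=q_X-\psi(\theta_*),\qquad \theta(q)=\Phi_X(q+q_X),\quad q\ge-\rho .
\]
Thus $\theta_*>0$ precisely when $X$ drifts to $-\infty$. We abbreviate
\begin{gather*}
 W_q=W_X^{(q+q_X)},\qquad Z_q(x)=1+(q+q_X)\int_0^xW_q(z)\,dz,\qquad w_q=W_Y^{(q+q_Y)},\\
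 \Delta_q(y,u)=w_q(-y)-w_q(u-y),\qquad \tP=\Ind_{\{u<0<v\}}\Pi_X(du-v)\,dv .
\end{gather*}
For $\Re\lambda>0$, define
\[
 D(q,\lambda;y)=\begin{cases}
 \dfrac{q+q_X}{\lambda}\,w_q(-y)+\displaystyle\iint\Delta_q(y,u)e^{-\lambda v}\,\tP,& y<0,\\[1.5ex]
 e^{-\lambda y},&y\ge0,\end{cases}
\]
and let $D^{(q)}(y)=D(q,\theta(q);y)$. The scale function of $V$ is
\[
 W_V^{(q)}(x,y)=\begin{cases}
 w_q(x-y),& y<0,\ x\le0,\\
 Z_q(x)w_q(-y)+\displaystyle\iint W_q(x-v)\Delta_q(y,u)\,\tP,& y<0<x,\\
 W_q(x-y),&y\ge0.\end{cases}
\]
For $y<0$, $D^{(q)}$ and $W_V^{(q)}$ are the functions of \cite{SW}, the second rewritten so that $\Phi_X$ does not appear. Let $\sigma$ be the smallest $p\in[0,\rho)$ with $D^{(-p)}(b)=0$, or $\sigma=\rho$ if there is none. Exactly one of the following cases occurs.
\begin{itemize}
\item[(P)] $\sigma<\rho$.
\item[(N)] $\sigma=\rho$, $\theta_*>0$ and $D^{(-\rho)}(b)=0$.
\item[(T)] $\sigma=\rho$, $\theta_*>0$ and $D^{(-\rho)}(b)>0$.
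\item[(E)] $\sigma=\rho$ and $\theta_*=0$.
\end{itemize}
The letters stand for positive recurrence, null recurrence, transience and escape. Put $\theta_\sigma=\theta(-\sigma)$, which is positive in the first three cases. In these cases, let
\[
 h(x)=W_V^{(-\sigma)}(x,b),\qquad D_0(y)=D^{(-\sigma)}(y),\qquad D_1(y)=\partial_\lambda D(-\sigma,\lambda;y)\big|_{\lambda=\theta_\sigma},
\]
and define an exponent $\alpha$ and a measure $\nu$ on $E$ by
\begin{align*}
 \text{(P)}\quad&\alpha=0, &\nu(dy)&=\frac{D_0(y)}{\partial_qD^{(q)}(b)|_{q=-\sigma}}\,dy,\\
 \text{(N)}\quad&\alpha=\tfrac12, &\nu(dy)&=\sqrt{\frac{\psi''(\theta_*)}{2\pi}}\,\frac{D_0(y)}{D_1(b)}\,dy,\\
 \text{(T)}\quad&\alpha=\tfrac32, &\nu(dy)&=\frac{D_1(b)D_0(y)-D_0(b)D_1(y)}{\sqrt{2\pi\psi''(\theta_*)}\,D_0(b)^2}\,dy .
\end{align*}

We call $X$ \emph{lattice} if it has no Gaussian component and $\Pi_X$ is carried by $\ell\Z$ for some $\ell>0$. We call $V$ \emph{periodic} if $X$ and $Y$ are compound Poisson processes with the same drift added, and both $\Pi_X$ and $\Pi_Y|_{(b,0)}$ are carried by one lattice $\ell\Z$. A measure is \emph{non-singular} if it has a non-zero absolutely continuous part. We shall refer to two conditions.
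\begin{itemize}
\item[(A)] Either (P) or (N) holds and $V$ is not periodic, or (T) holds and $X$ is not lattice.
\item[(S)] $Q_t(0,\cdot)$ is non-singular for some $t>0$.
\end{itemize}
Finally, let $g_\beta(y)=e^{\beta y}$, $p_\beta=q_X-\psi(\beta)$ and $\|\mu\|_{\TV(g)}=\sup_{|f|\le g}|\mu f|$.

\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}
\item In cases \textup{(P)}, \textup{(N)} and \textup{(T)}, we have $\sigma>0$, the function $h$ is strictly positive, and $\nu$ is a finite, non-zero, positive measure. Moreover, $Q_th=e^{-\sigma t}h$ on $E$ and $\nu Q_t=e^{-\sigma t}\nu$.
\item A Yaglom limit exists if and only if \textup{(A)} holds. It is then $\bar\nu=\nu/\nu(E)$, and
\begin{equation}\label{e:main}
 \lim_{t\to\infty}t^\alpha e^{\sigma t}Q_tf(x)=h(x)\,\nu f
\end{equation}
for every $x\in E$, $0\le\beta<\theta_\sigma$ and continuous $f$ with $|f|\le g_\beta$.
\item The Yaglom limit is attained in total variation, from every $x$, if and only if either \textup{(P)} or \textup{(N)} holds together with \textup{(S)}, or \textup{(T)} holds and the law of $X_t$ is non-singular for some $t$. In that case, \eqref{e:main} holds uniformly over measurable $f$ with $|f|\le g_\beta$.
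\item The convergence in total variation is exponentially fast if and only if \textup{(P)} and \textup{(S)} hold. In that case $h_0=\inf_{t\ge0}e^{\sigma t}Q_t1$ is strictly positive, and for each $\beta\ge0$ with $p_\beta>\sigma$ there are $C,\gamma>0$ such that
\begin{equation}\label{e:exp}
 \bigl\|\P_\mu(V_t\in\cdot\mid t<\tau_\partial)-\bar\nu\bigr\|_{\TV(g_\beta)}\le Ce^{-\gamma t}\,\frac{\mu g_\beta}{\mu h_0}
\end{equation}
for all $t\ge0$ and all probability measures $\mu$ with $\mu g_\beta<\infty$.
\end{enumerate}
\end{theorem}

In cases (P) and (N), each of the following is sufficient for (S).
\begin{itemize}
\item[(a)] The law of $X_t$ is non-singular for some $t$.
\item[(b)] $Y$ has a Gaussian component, or $\Pi_Y|_{(b,0)}$ is non-singular.
\item[(c)] $c_X\ne c_Y$.
\end{itemize}
Condition (S) can fail, for instance if $X=Y$ and every $X_t$ is singular. We do not have a description of it in terms of Lévy triplets which covers all cases.

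Our second result identifies the exponential rate. For a kernel $K$, let
\[
 \|K\|_\beta=\sup_{x\in E}\|K(x,\cdot)\|_{\TV(g_\beta)}/g_\beta(x).
\]
Let $S_t(x,\cdot)$ be the singular part of $Q_t(x,\cdot)$, and define, with $\inf\emptyset=\infty$,
\[
 \sigma_{\mathrm s}=-\limsup_{t\to\infty}\frac{\log\|S_t\|_\beta}{t},\qquad
 \sigma_1=\inf\{-\Re q:\ \Re q>-\rho,\ q\ne-\sigma,\ D^{(q)}(b)=0\}.
\]

\begin{theorem}\label{t:rate}
Assume \textup{(P)}, and let $\beta\ge0$ satisfy $p_\beta>\sigma$. Then
\[
 \lim_{t\to\infty}\frac1t\log\bigl\|Q_t-e^{-\sigma t}h\otimes\nu\bigr\|_\beta=-\min\{p_\beta,\sigma_1,\sigma_{\mathrm s}\},
\]
and \eqref{e:exp} holds for every positive $\gamma<\min\{p_\beta,\sigma_1,\sigma_{\mathrm s}\}-\sigma$. The term $\sigma_{\mathrm s}$ may be omitted if each of $X$ and $Y$ has either absolutely continuous one-dimensional distributions or an absolutely continuous Lévy measure.
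\end{theorem}

The largest value of $p_\beta$ is $\rho$, attained at $\beta=\theta_*$.

\medskip\noindent
The closest earlier result is the main theorem of \cite{SW}. It gives the invariant pair, and a bound of the form \eqref{e:exp} with an unspecified rate, under the assumptions that (P) holds, that $X$ drifts to $-\infty$, and that the Lévy measures satisfy five support and density conditions, (A1)--(A5). Their (A4) alone implies (a), so that theorem is contained in Theorem~\ref{t:main}, with $\beta=\theta_*$. Its proof uses $R$-theory \cite{TT} and the criteria of Champagnat and Villemonais \cite{CV}, following a line begun by Bertoin \cite{Ber97}, who located the decay rate of a Lévy process in a bounded interval at a zero of the scale function. We take the resolvent formula from \cite{NY,SW}, but use neither of these general theories. The assumption (P) is a real restriction: whenever $X$ drifts to $-\infty$, all of (P), (N) and (T) occur as $q_Y-q_X$ varies (Remark~\ref{r:phase}).

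When $X=Y$ drifts to $-\infty$ and $q_X=q_Y$, we are in case (T), and the Yaglom limit is the one found for Lévy processes by Kyprianou and Palmowski \cite{KP}. The three exponents $0$, $\frac12$ and $\frac32$ appear in the local limit theorem of Peigné, Pham and Vo \cite{PPV} for oscillating random walks on $\Z$ without killing. The alternative between convergence and escape was studied for killed diffusions by Kolb and Steinsaltz \cite{KSt}. Kolb and Savov \cite{KS} and Yamato \cite{Yam} obtained spectral rates of convergence from compactness of the semigroup, on a bounded interval and under an entrance boundary condition respectively. Our semigroup is not compact, and we bound its essential spectral radius instead. The smoothing method behind our Tauberian lemma is that of Stone \cite{Stone}.

\medskip\noindent
In section~\ref{s:res} we compute the resolvent and locate its singularities. Section~\ref{s:per} relates periodicity and non-singularity to the return time to zero. In section~\ref{s:inv} we expand the resolvent at $-\sigma$ and prove Theorem~\ref{t:main}(i). Parts (ii)--(iv) are proved in section~\ref{s:long}, and Theorem~\ref{t:rate} in section~\ref{s:rate}.

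\section{Resolvent density and analytic properties}\label{s:res}

Let $H=\inf\{t\ge0:V_t=0\}$ and $\tau_a^+=\inf\{t\ge0:V_t\ge a\}$. These times are infinite if $V$ is killed first, and $e^{pT}$ is read as $0$ when $T=\infty$, whatever the value of $p$. We write $T_a^\pm$ for the first passage times of the Lévy processes, $R_q=\int_0^\infty e^{-qt}Q_t\,dt$, and $C$ for constants which may change from line to line.

Exit identities and resolvents for $X$ and $Y$ are taken from \cite[Chapter~8]{Kyp}. By the Esscher transform, $e^{-\theta(q)x}W_q(x)$ is positive and increasing in $x>0$ for $q\ge-\rho$, and bounded for $q>-\rho$. We often use \emph{Landau's theorem} \cite[Chapter~II, \S5]{Wid}: if the Laplace transform of a positive measure on $[0,\infty)$ converges for large $q$ and continues analytically along the real half-line $(q_0,\infty)$, then it converges for $\Re q>q_0$.

\begin{lemma}\label{l:an}
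\leavevmode
\begin{enumerate}
\item Let $\beta\ge0$ and $|f|\le g_\beta$. Then $W_V^{(q)}(x,b)$ and $\int_EW_V^{(q)}(x,y)f(y)\,dy$ are entire in $q$. The functions $D(q,\lambda;b)$ and $\int_ED(q,\lambda;y)f(y)\,dy$ are analytic in $(q,\lambda)$, for $\Re\lambda>0$ and $\Re\lambda>\beta$ respectively. Both integrals are locally bounded, uniformly in $f$. The function $W_V^{(q)}(\cdot,b)$ is continuous on $E$ and grows at most exponentially.
\item The function $\theta$ extends to be analytic on $\Re q>-\rho$ and continuous on $\Re q\ge-\rho$, with $\psi(\theta(q))=q+q_X$ and $\Re\theta(q)\ge\theta(\Re q)$.
\item Let $\theta_*>0$ and $\Re q_0=-\rho$. Near $q_0$, $\theta(q)$ is an analytic function of $\sqrt{q-q_0}$. It is an analytic function of $q$ if $q_0\ne-\rho$ and $X$ is not lattice. As $z\to0$,
\begin{equation}\label{e:sqrt}
 \theta(z-\rho)=\theta_*+\sqrt{2z/\psi''(\theta_*)}+O(z).
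\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Recall that $W_Y^{(q)}=\sum_{k\ge0}q^kW_Y^{*(k+1)}$, where each convolution power is non-decreasing. Hence $|\Delta_q(y,u)|\le W_Y^{(r)}(-y)-W_Y^{(r)}(u-y)$ when $|q+q_Y|\le r$. Since $W_Y^{(r)}$ is increasing and has finite one-sided derivatives on $(0,\infty)$,
\begin{equation}\label{e:Delta}
 |\Delta_q(b,u)|+\int_b^0|\Delta_q(y,u)|\,dy\le C(|u|\wedge1),
\end{equation}
locally uniformly in $q$. For $\lambda>0$, we have $\iint(|u|\wedge1)e^{-\lambda v}\tP\le C\int(z^2\wedge1)\Pi_X(dz)<\infty$. Also, $|W_q(x-v)|\le W_X^{(r)}(x)e^{x-v}$ when $|q+q_X|\le r$. The claims follow by dominated convergence.

(ii) The map $z\mapsto\theta(z-\rho)-\theta_*$ is the Laplace exponent of the first passage subordinator of $X$, under the Esscher transform with parameter $\theta_*$.

(iii) Write $\theta(q_0)=a+i\omega$, so that $a\ge\theta_*$. If $a>\theta_*$, the Lévy--Khintchine formula gives $\Re\psi'(a+i\omega)\ge\psi'(a)>0$, and the inverse function theorem applies. If $a=\theta_*$, then
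\[
 0=\psi(\theta_*)-\Re\psi(\theta(q_0))=\int e^{\theta_*z}(1-\cos\omega z)\,\Pi_X(dz).
\]
So $e^{i\omega z}=1$ for $\Pi_X$-a.e.\ $z$, and either $q_0=-\rho$ or $X$ is lattice. In both cases $\psi'(\theta(q_0))=0$ and $\psi''(\theta(q_0))=\psi''(\theta_*)>0$. Near $\theta(q_0)$ we may therefore write $\psi-\psi(\theta(q_0))=\frac12\psi''(\theta_*)\chi^2$, where $\chi$ is conformal and $\chi'(\theta(q_0))=1$. It follows that $\theta(q)=\chi^{-1}\bigl(\sqrt{2(q-q_0)/\psi''(\theta_*)}\bigr)$, the sign being fixed by $\Re\theta\ge\theta_*$.
\end{proof}

Let $n$ be the excursion measure of $U$ away from zero, normalised as in \cite{NY}. After killing has been applied, let $\eta$ be the image under the duration of those excursions which return to zero alive, and let $\kappa_0$ be the mass of the others. Since $\Pi_X\ne0$, the measure $\tilde\Pi$ charges $\{u>b\}$, and so $\eta\neq0$. Formula \eqref{e:res} below is \cite[Lemma~2.3]{SW}. We derive it again, because we need the intermediate identities.

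\begin{proposition}\label{p:res}
For $q>0$ and $x\in E$,
\begin{align}
 R_q(x,dy)&=\Bigl(\frac{W_V^{(q)}(x,b)}{D^{(q)}(b)}D^{(q)}(y)-W_V^{(q)}(x,y)\Bigr)dy,\label{e:res}\\
 W_V^{(q)}(x,b)&=w_q(-b)\,\E_x[e^{-qH}]+W_q(x)D^{(q)}(b),\qquad x\ne0,\label{e:hit}\\
 W_V^{(q)}(x,b)&=\E_x[e^{-q\tau_a^+}]\,W_V^{(q)}(a,b),\qquad a>x,\label{e:up}\\
 \kappa(q):=\frac{D^{(q)}(b)}{w_q(-b)}&=\kappa_0+\int(1-e^{-qs})\,\eta(ds).\label{e:kappa}
\end{align}
\end{proposition}

\begin{proof}
Put $\theta=\theta(q)$ and $e_q(u)=w_q(u-b)/w_q(-b)$. Started from $u\in(b,0)$ and run until $H$, the process $V$ is a copy of $Y$ killed at rate $q_Y$ and on leaving $(b,0)$. Thus $\E_u[e^{-qH}]=e_q(u)$, and the resolvent density up to time $H$ is
\[
 G_q(u,y)=e_q(u)w_q(-y)-w_q(u-y)=\Delta_q(y,u)-\frac{w_q(-y)}{w_q(-b)}\Delta_q(b,u).
\]
Both $e_q(u)$ and $G_q(u,y)$ vanish for $u<b$.

An excursion follows $X$ until it jumps from some $v>0$ to some $u<0$, and then follows $Y$. By \cite[section~3]{NY}, after discounting at rate $q+q_X$, the first phase has occupation density $e^{-\theta y}$ on $(0,\infty)$ under $n$, and the jump has law $e^{-\theta v}\tP$. The right-hand side of \eqref{e:kappa} is therefore
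\begin{equation}\label{e:kappa2}
 \frac{q+q_X}{\theta}+\iint(1-e_q(u))e^{-\theta v}\,\tP,
\end{equation}
which equals $\kappa(q)$. Likewise, the discounted occupation density of a killed excursion is $N_q(y)=e^{-\theta y}$ for $y>0$, and
\begin{equation}\label{e:N}
 N_q(y)=\iint G_q(u,y)e^{-\theta v}\,\tP=D^{(q)}(y)-\kappa(q)w_q(-y),\qquad b<y<0 .
\end{equation}
Summing over excursions gives $R_q(0,dy)=N_q(y)\,dy/\kappa(q)$. This is \eqref{e:res} at $x=0$, and the Markov property at $H$ extends it to $x<0$.

Now let $x>0$. Up to $T_0^-$, the resolvent density of $X$ at rate $q+q_X$ is $r(v)=W_q(x)e^{-\theta v}-W_q(x-v)$. Moreover, $\E_x[e^{-(q+q_X)T_0^-}]=Z_q(x)-(q+q_X)W_q(x)/\theta$. By the compensation formula, for $y<0$,
\begin{align}
 \E_x\bigl[e^{-(q+q_X)T_0^-}w_q(X_{T_0^-}-y)\bigr]
 &=w_q(-y)\,\E_x[e^{-(q+q_X)T_0^-}]-\iint r(v)\Delta_q(y,u)\,\tP\notag\\
 &=W_V^{(q)}(x,y)-W_q(x)D^{(q)}(y).\label{e:star}
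\end{align}
Together with the Markov property at $T_0^-$, this gives \eqref{e:res} and \eqref{e:hit}. Finally, if $f$ is supported above $a\vee0$, then $R_qf(x)=\E_x[e^{-q\tau_a^+}]R_qf(a)$, and \eqref{e:up} follows from \eqref{e:res}.
\end{proof}

For $q>0$, \eqref{e:up} shows that $W_V^{(q)}(\cdot,b)$ is increasing, and \eqref{e:hit} shows that it is comparable to $e^{\theta(q)x}$ on $[1,\infty)$. By \eqref{e:up} and Markov's inequality,
\begin{equation}\label{e:max}
 \P_x(\tau_a^+\le t)\le C_q\,e^{qt-\theta(q)(a-x)},\qquad b<x<a,\ q>0 .
\end{equation}
Since $\theta(q)\to\infty$ as $q\to\infty$, it follows that
\begin{equation}\label{e:locb}
 \sup_{s\le t}\|Q_s\|_\beta<\infty,\qquad t,\beta\ge0 .
\end{equation}

Next we show that a long stay in $(b,0)$ is always too costly to influence the decay rate. This takes the place of irreducibility, which $V$ need not possess. Let
\[
 \sigma_0=\inf\{p\ge0:w_{-p}(-b)=0\}\in(0,\infty].
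\]

\begin{lemma}\label{l:below}
\leavevmode
\begin{enumerate}
\item $w_q(-b)\neq0$ for $\Re q>-\sigma_0$, and $\sup_{b<u<0}\E_u[e^{p(H\wedge\tau_\partial)}]<\infty$ for $p<\sigma_0$.
\item $\P_x(H<\infty)>0$ for every $x\in E$.
\item $\sigma<\sigma_0$.
\item If $\beta\ge0$, $0\le p<\sigma_0$ and $p\le p_\beta$, then for all $x\in E$ and $t\ge0$,
\[
 \E_x[e^{pH}]+e^{pt}\,\E_x[g_\beta(V_t);\,t<H\wedge\tau_\partial]\le Cg_\beta(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Landau's theorem, $e_q$ and $G_q$ keep their meaning for $q>-\sigma_0$, and $\int_b^0G_q(u,y)\,dy$ is bounded in $u$. The identity $w_q(u-b)=w_q(-b)\E_u[e^{-qH}]$ then holds for $\Re q>-\sigma_0$. Its left-hand side is non-zero for $u$ near $b$, because $w_q(z)\sim W_Y^{(0)}(z)$ as $z\downarrow0$.

For the next two parts we use an elementary fact; compare \cite[Proposition~1]{Ber97}. If a spectrally negative Lévy process has a Gaussian component, or has jumps shorter than the length of an open interval, then it can pass from any point of that interval to any other without leaving it. Indeed, it can climb to any level. It can descend either by its Gaussian part, or by repeated jumps of a given approximate size, the last being made from a suitably chosen level.

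(ii) This is clear for $x\le0$. From $x>0$, the process $X$ can reach any positive level before $T_0^-$. As $\tilde\Pi$ charges $\{u>b\}$, it can therefore jump into $(b,0)$.

(iii) We may suppose that $\sigma_0\le\rho$. Letting $p\uparrow\sigma_0$ in $\E_u[e^{pH}]=e_{-p}(u)$ shows that $\E_u[e^{\sigma_0H}]=\infty$ for $u$ near $b$. If $Y$ had no Gaussian component and $\Pi_Y((b,0))=0$, then $H\le|b|/c_Y$ on $\{H<\infty\}$, which is incompatible with this. So the fact above applies to $Y$ in $(b,0)$, and $\E_u[e^{\sigma_0H}]=\infty$ for every $u\in(b,0)$. Since excursions enter $(b,0)$ with positive measure, $\int(e^{\sigma_0s}-1)\,\eta(ds)=\infty$.

By Landau's theorem applied to $\kappa'$, \eqref{e:kappa} holds for $q>-\sigma_0$. Hence $\kappa(-p)\to-\infty$ as $p\uparrow\sigma_0$. On the other hand, $\kappa(0)>0$ by \eqref{e:kappa2}. So $D^{(-p)}(b)=0$ for some $p<\sigma_0$.

(iv) For $x\le0$, this follows from (i). For $x>0$, the process $e^{pt}g_\beta(V_t)\Ind_{\{t<\tau_\partial\}}$, stopped when $V$ leaves $(0,\infty)$, is a supermartingale, since $p\le p_\beta$. As $g_\beta\ge e^{\beta b}$ on $E$, the Markov property at the exit time reduces the claim to the first case.
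\end{proof}

\begin{proposition}\label{p:ext}
\leavevmode
\begin{enumerate}
\item For $\Re q>-\sigma$, we have $D^{(q)}(b)\ne0$, and \eqref{e:res}--\eqref{e:kappa} remain valid. Here \eqref{e:res} may be integrated against any $f$ with $|f|\le g_\beta$, $0\le\beta\le\theta_\sigma$.
\end{enumerate}
In cases \textup{(P)}, \textup{(N)} and \textup{(T)}, the following also hold.
\begin{enumerate}[resume]
\item $\sigma>0$, $h>0$, and \eqref{e:hit}--\eqref{e:kappa} hold at $q=-\sigma$.
\item In case \textup{(P)}, $\partial_qD^{(q)}(b)>0$ at $q=-\sigma$. In the other two cases, $D_1(b)>0$.
\item If $D^{(q)}(b)=0$ for some $q\ne-\sigma$ with $\Re q=-\sigma$, then \textup{(P)} or \textup{(N)} holds, and $\eta$ is carried by $t_*\N$ for some $t_*>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $\sigma<\sigma_0$, Landau's theorem extends \eqref{e:kappa} and \eqref{e:hit} to $\Re q>-\sigma$. There, $\Re\kappa(q)\ge\kappa(\Re q)>0$. Landau's theorem now extends \eqref{e:res}, first for $f\ge0$ and then by linearity, and \eqref{e:up} follows as before.

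(ii) In these cases $\rho>0$, and $\kappa(0)>0$ by \eqref{e:kappa2}, so $\sigma>0$. Monotone convergence gives \eqref{e:hit} and \eqref{e:kappa} at $q=-\sigma$. Then $h>0$, by \eqref{e:hit}, Lemma~\ref{l:below}(ii) and $h(0)=w_{-\sigma}(-b)$. Monotone convergence now gives \eqref{e:up} as well.

(iii) In case (P), $\kappa'(-\sigma)=\int se^{\sigma s}\eta(ds)>0$. In the other cases, the Lévy--Khintchine formula gives
\[
 \iint ve^{-\lambda v}\,\tP=\frac1{\lambda^2}\int(1-e^{\lambda z}+\lambda ze^{\lambda z})\,\Pi_X(dz)=\frac{\lambda\psi'(\lambda)-\psi(\lambda)}{\lambda^2}.
\]
Take $\lambda=\theta_*$, and note that $q_X-\sigma=\psi(\theta_*)$. Differentiating the definition of $D$, we obtain
\begin{equation}\label{e:D1}
 \frac{D_1(b)}{w_{-\sigma}(-b)}=-\frac{\psi(\theta_*)}{\theta_*^2}-\iint v(1-e_{-\sigma}(u))e^{-\theta_*v}\,\tP=\iint ve_{-\sigma}(u)e^{-\theta_*v}\,\tP>0 .
\end{equation}

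(iv) By (ii) and dominated convergence, \eqref{e:kappa} holds on the line $\Re q=-\sigma$. Hence
\[
 \Re\kappa(-\sigma+i\xi)=\kappa(-\sigma)+\int e^{\sigma s}(1-\cos\xi s)\,\eta(ds),
\]
and both terms are non-negative.
\end{proof}

\begin{remark}\label{r:phase}
Fix $X$, $Y$ and $b$, with $\theta_*>0$. The function $w_{-\rho}$ depends on the killing rates only through $q_Y-q_X$. The inequality $\rho<\sigma_0$ holds when this difference lies in a certain interval $(a,\infty)$, $a\ge-\infty$, and otherwise we are in case (P). On that interval, \eqref{e:kappa2} and monotone convergence show that $\kappa(-\rho)$ increases continuously and strictly from $-\infty$ to $\psi(\theta_*)/\theta_*+\iint e^{-\theta_*v}\tP=c_X$. So there is a critical value such that (P), (N) or (T) holds according as $q_Y-q_X$ is below, at or above it.
\end{remark}

\section{Periodicity and non-singularity}\label{s:per}

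The long-term behaviour depends on the regularity of the return time to zero. In this section we translate that regularity into properties of $X$ and $Y$.

\begin{lemma}\label{l:per}
If $\eta$ is carried by $t_*\N$ for some $t_*>0$, then $V$ is periodic.
\end{lemma}

\begin{proof}
Such an $\eta$ is finite, so $\kappa$ is bounded on $(0,\infty)$. Since $\kappa(q)\ge(q+q_X)/\theta(q)\to c_X$, the process $X$ has bounded variation. For $\Re q\ge0$,
\[
 \int e^{-qs}\,\eta(ds)=\iint e_q(u)e^{-\theta(q)v}\,\tP .
\]
The left-hand side takes the same value at $q=0$ and at $q=i\xi$, where $\xi=2\pi/t_*$. We have $|e_{i\xi}|\le e_0$ and $\Re\theta(i\xi)\ge\theta(0)$. Equality in the triangle inequality forces $\theta(i\xi)=\theta(0)+i\omega$ with $\omega$ real, and
\begin{equation}\label{e:phase}
 e_{i\xi}(u)=e_0(u)e^{i\omega v}\qquad\text{for $\tilde\Pi$-a.e.\ }(u,v).
\end{equation}
The real part of the identity $\psi(\theta(0)+i\omega)-\psi(\theta(0))=i\xi$ shows that $e^{i\omega z}=1$ for $\Pi_X$-a.e.\ $z$. The imaginary part then gives $c_X\omega=\xi$. Hence $\Pi_X$ is carried by $\ell\Z$, where $\ell=c_Xt_*$.

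We may now replace $v$ by $u$ in \eqref{e:phase}. This says that, for almost every $u<0$ close to zero, $H\in|u|/c_X+t_*\Z$ $\P_u$-a.s.\ on $\{H<\infty\}$. As $u\uparrow0$, $H\to0$ in probability, so $\P_u(H=|u|/c_X)\to1$ along such $u$. A subordinator with infinite Lévy measure has no atoms \cite[Theorem~27.4]{Sato}. The first passage subordinator of $Y$ therefore has finite Lévy measure and drift $1/c_X$. Thus $\Phi_Y(q)=q/c_X+O(1)$ and $\psi_Y(\lambda)=c_X\lambda+O(1)$, so that $Y$ is a compound Poisson process with drift $c_X$. Finally, a single jump of size $z\in(b,0)$, made close to zero, leads to $H=(|u|+|z|)/c_X$. It follows that $\Pi_Y|_{(b,0)}$ is carried by $\ell\Z$.
\end{proof}

Kendall's identity \cite[Corollary~VII.3]{BerBook} states that $t\,\P(T_y^+\in dt)\,dy=y\,\P(X_t\in dy)\,dt$ for $t,y>0$, and likewise for $Y$. It has the following consequence.
\begin{itemize}
\item[(K)] If $X$ or $Y$ starts from an absolutely continuous law on $(-\infty,a)$, then the law of $T_a^+$ is absolutely continuous on $(0,\infty)$.
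\end{itemize}
Let $H(t)=\inf\{s\ge t:V_s=0\}$. We shall work with a variant of (S).
\begin{itemize}
\item[(S$'$)] For some $t_0>0$, the law of $H(t_0)$ on $(0,\infty)$ under $\P_0$ is non-singular.
\end{itemize}

\begin{lemma}\label{l:S}
Each of \textup{(S)}, \textup{(a)}, \textup{(b)} and \textup{(c)} implies \textup{(S$'$)}.
\end{lemma}

\begin{proof}
First we claim that $H$ has a non-singular law under $\P_\mu$, for any non-zero absolutely continuous $\mu$. If $\mu$ charges $(b,0)$, this follows from (K). If $\mu$ charges $(0,a)$, then by (K) the law of $\tau_a^+$, on the event that $a$ is reached before leaving $(0,\infty)$, is non-singular. From $a$, the process can return to zero by Lemma~\ref{l:below}(ii). This proves the claim, and with it that (S) implies (S$'$).

For the rest, it suffices to show that $\eta$ is non-singular. Indeed, we may then choose $t_0$ so that $\eta|_{(t_0,\infty)}$ is non-singular. With positive probability, the first excursion longer than $t_0$ starts before time $t_0$ and before $\tau_\partial$. Its duration is independent of its starting time, and if it returns alive it ends at $H(t_0)$.

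Under (a), the law of $X_t$ on $\{t<T_0^-\}$ is non-singular if the starting point is high enough, and excursions reach every level. Under (b), excursions enter $(b,0)$. There, with positive probability, they acquire a conditionally absolutely continuous position, either from the Gaussian component, or from a jump made near zero and drawn from the absolutely continuous part of $\Pi_Y|_{(b,0)}$. In both cases, the claim shows that $\eta$ is non-singular.

Under (c), let $T^X$ and $T^Y$ be independent first passage subordinators of $X$ and $Y$, possibly killed. Their drifts are $1/c_X$ and $1/c_Y$. The description of $n$ in the proof of Proposition~\ref{p:res} gives
\[
 \eta\le\int\Pi_X(dz)\int_0^{|z|}\P\bigl(T^X_v+T^Y_{|z|-v}\in\cdot\bigr)\,dv .
\]
Where it is finite, the path $v\mapsto T^X_v+T^Y_{|z|-v}$ has derivative $1/c_X-1/c_Y\ne0$ almost everywhere. The preimage of a null set under such a function is null. So $\eta$ is absolutely continuous.
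\end{proof}

\section{Invariant function and invariant measure}\label{s:inv}

In this section we assume (P), (N) or (T), and fix $x\in E$ and $0\le\beta<\theta_\sigma$. To treat the cases together, let $j=1$ in case (T) and $j=0$ otherwise, and put $\alpha'=\alpha-j\in\{0,\frac12\}$. For $|f|\le g_\beta$ and $\Re z>0$, define
\[
 F_f(z)=\int_0^\infty e^{-zt}t^je^{\sigma t}Q_tf(x)\,dt,\qquad J_f(z)=F_f(z)-\Gamma(1-\alpha')\,h(x)\,\nu f\;z^{\alpha'-1}.
\]

\begin{proposition}\label{p:exp}
Near $0$, $J_f$ is an analytic function of $\sqrt z$. If \textup{(A)} holds, then near each point $z_0$ of the imaginary axis, $J_f$ is an analytic function of $\sqrt{z-z_0}$. These analytic functions are defined on discs, and bounded by constants, which do not depend on $f$.
\end{proposition}

\begin{proof}
Let $q=z-\sigma$. By Proposition~\ref{p:ext}(i), $F_f(z)=(-\partial_z)^jR_qf(x)$, and
\[
 R_qf(x)=W_V^{(q)}(x,b)\,\frac{\int_ED(q,\theta(q);y)f(y)\,dy}{D(q,\theta(q);b)}-\int_EW_V^{(q)}(x,y)f(y)\,dy .
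\]
Since $\Re\theta(q)\ge\theta_\sigma>\beta$, Lemma~\ref{l:an}(i) applies to each term, uniformly in $f$.

Consider $z$ near $0$, and recall Proposition~\ref{p:ext}(iii). In case (P), $\theta$ is analytic and the denominator has a simple zero, so $R_qf(x)$ has at most a simple pole, with residue $h(x)\nu f$. In case (N), \eqref{e:sqrt} shows that the denominator is $D_1(b)\sqrt{2z/\psi''(\theta_*)}+O(z)$. So there is at most a simple pole in the variable $\sqrt z$, with residue $\sqrt\pi\,h(x)\nu f$. In case (T), $R_qf(x)$ is analytic in $\sqrt z$, and the coefficient of $\sqrt z$ is
\[
 h(x)\sqrt{\frac{2}{\psi''(\theta_*)}}\int_E\frac{D_0(b)D_1(y)-D_1(b)D_0(y)}{D_0(b)^2}f(y)\,dy=-2\sqrt\pi\,h(x)\,\nu f .
\]
Applying $-\partial_z$ gives the first claim.

Under (A), Proposition~\ref{p:ext}(iv) and Lemma~\ref{l:per} show that the denominator does not vanish at any $z_0\ne0$. The second claim follows from Lemma~\ref{l:an}(ii) and (iii). Note that in case (T), where we differentiate, $X$ is not lattice, so $\theta$ is analytic at $z_0-\sigma$.
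\end{proof}

In particular, whether or not (A) holds,
\begin{equation}\label{e:abel}
 \lim_{z\downarrow0}z^{1-\alpha'}F_f(z)=\Gamma(1-\alpha')\,h(x)\,\nu f .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
We saw in Proposition~\ref{p:ext} that $\sigma>0$ and $h>0$. The measure $\nu$ is positive by \eqref{e:abel}, and finite by Lemma~\ref{l:an}(i). Its density is strictly positive on $(0,\infty)$ by Proposition~\ref{p:ext}(iii).

Let $f$ be bounded. Replacing $f$ by $e^{\sigma s}Q_sf$ shifts time by $s$ in the definition of $F_f$, and leaves the limit on the left of \eqref{e:abel} unchanged. (In case (T), the shift also produces a multiple of $R_{z-\sigma}f(x)$, which is bounded.) Hence $\nu Q_s=e^{-\sigma s}\nu$.

By \eqref{e:up} at $q=-\sigma$ and the Markov property, for $a>x$,
\[
 h(x)=h(a)\,\E_x[e^{\sigma\tau_a^+};\,\tau_a^+\le t]+e^{\sigma t}\,\E_x[h(V_t);\,t<\tau_a^+\wedge\tau_\partial].
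\]
Let $a\to\infty$. The first term tends to zero by \eqref{e:max} with $q$ large, because $h$ grows at most exponentially. The second tends to $e^{\sigma t}Q_th(x)$.
\end{proof}

\section{Long-term behaviour of the killed process}\label{s:long}

We first pass from Laplace transforms to averages over time windows of fixed length. The semigroup property will then remove the averaging.

\begin{lemma}\label{l:taub}
Let $\alpha'\in\{0,\frac12\}$. Consider a family of functions $u\ge0$, and a bounded family of constants $c_u$, such that
\[
 J_u(z)=\int_0^\infty e^{-zt}\bigl(u(t)-c_ut^{-\alpha'}\bigr)\,dt
\]
converges for $\Re z>0$ and extends continuously to $\Re z\ge0$. Suppose that, on each compact interval, the functions $\xi\mapsto J_u(i\xi)$ are uniformly bounded and have uniformly bounded variation. Then, for each $\delta>0$, $t^{\alpha'}\int_{t-\delta}^tu(s)\,ds\to c_u\delta$ as $t\to\infty$, uniformly over the family.
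\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Selberg's construction \cite{Vaa} provides continuous functions $k_-\le\Ind_{[0,\delta]}\le k_+$, with $\int(k_+-k_-)<\varepsilon$, which are $O(s^{-2})$ at infinity and whose Fourier transforms $\hat k_\pm(\xi)=\int e^{-i\xi s}k_\pm(s)\,ds$ have compact support. The transforms are absolutely continuous, since $sk_\pm(s)$ is square integrable. For $r>0$, Fourier inversion gives
\[
 \int_0^\infty k_\pm(t-s)e^{-rs}u(s)\,ds=c_u\int_0^\infty k_\pm(t-s)e^{-rs}s^{-\alpha'}ds+\frac1{2\pi}\int e^{i\xi t}\hat k_\pm(\xi)J_u(r+i\xi)\,d\xi .
\]
The left-hand sides bound $\int_{t-\delta}^te^{-rs}u(s)\,ds$ from above and below. Let $r\downarrow0$. The first term on the right becomes $c_ut^{-\alpha'}(\int k_\pm+o(1))$ as $t\to\infty$. The second becomes the Fourier transform of a compactly supported function of uniformly bounded variation, and so is uniformly $O(1/t)$. As $\varepsilon$ was arbitrary, the lemma follows.
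\end{proof}

\begin{proposition}\label{p:weak}
Assume \textup{(A)}, and let $x\in E$, $0\le\beta<\theta_\sigma$ and $\delta>0$. Then
\begin{equation}\label{e:window}
 \lim_{t\to\infty}t^\alpha\int_{t-\delta}^te^{\sigma s}Q_sf(x)\,ds=\delta\,h(x)\,\nu f,
\end{equation}
uniformly over measurable $f$ with $0\le f\le g_\beta$. Moreover, \eqref{e:main} holds for continuous $f$ with $|f|\le g_\beta$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:exp} and Cauchy's estimates, Lemma~\ref{l:taub} applies to $u(t)=t^je^{\sigma t}Q_tf(x)$. This gives \eqref{e:window}. By \eqref{e:locb}, $Q_tg_\beta\le C\int_{t-1}^tQ_sg_\beta\,ds$, and therefore
\begin{equation}\label{e:bdd}
 \sup_{t\ge1}t^\alpha e^{\sigma t}Q_tg_\beta(x)<\infty .
\end{equation}

Let $f\ge0$ be bounded and continuous. Let $f_\delta^+$ and $f_\delta^-$ be the supremum and infimum of $e^{\sigma s}Q_sf$ over $s\in[0,\delta)$. By right-continuity of paths, these functions are measurable and converge boundedly to $f$ as $\delta\downarrow0$. The semigroup property gives
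\[
 \frac1\delta\int_{t-\delta}^te^{\sigma s}Q_sf_\delta^-(x)\,ds\le e^{\sigma t}Q_tf(x)\le\frac1\delta\int_{t-\delta}^te^{\sigma s}Q_sf_\delta^+(x)\,ds .
\]
Apply \eqref{e:window} and let $\delta\downarrow0$, to obtain \eqref{e:main} for $f$. The general case follows by truncation, using \eqref{e:bdd} with a slightly larger $\beta$.
\end{proof}

The next result completes the proof of Theorem~\ref{t:main}(ii).

\begin{proposition}\label{p:no}
If \textup{(A)} fails, there is no Yaglom limit. If \textup{(T)} holds and $X_t$ is singular for every $t$, then $\mu_t^x$ does not converge in total variation for any $x>0$.
\end{proposition}

\begin{proof}
If $V$ is periodic, then $\mu_t^x$ is carried by $x+c_Xt+\ell\Z$. Along two sequences of times, these sets are fixed, closed and disjoint, so there is no weak limit.

Suppose that (E) holds, and let $q\downarrow-\sigma$, so that $\theta(q)\downarrow0$. Then $\int_EN_q(y)\,dy\ge1/\theta(q)\to\infty$. On the other hand, for fixed $M>0$, \eqref{e:Delta}, \eqref{e:N} and $\sigma<\sigma_0$ give
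\[
 \int_b^MN_q(y)\,dy\le M+C\iint_{\{u>b\}}|u|\,\tP<\infty .
\]
As $\kappa$ is increasing, $R_q1(0)\to\infty$ and $R_q\Ind_{(b,M]}(0)/R_q1(0)\to0$. Hence $\liminf_t\mu_t^0((b,M])=0$ for every $M$, which rules out a weak limit.

Suppose finally that (T) holds. By \eqref{e:abel}, the only possible weak limit of $\mu_t^x$ is $\bar\nu$, which is absolutely continuous. Let $x>0$ and $I=(x,x+1)$, and let $Q_t^X\le Q_t$ be the semigroup of $X$ killed at rate $q_X$ and at $T_0^-$. For $q>-\rho$, the Laplace transform of $Q_t^X(x,I)$ is $W_q(x)\int_Ie^{-\theta(q)y}dy$. By Lemma~\ref{l:an}(iii), there is $c>0$ with
\[
 \int_0^\infty e^{-zt}te^{\sigma t}Q_t^X(x,I)\,dt\sim cz^{-1/2},\qquad z\downarrow0 .
\]
Comparing with \eqref{e:abel} for $f=1$, we find that $\limsup_tQ_t^X(x,I)/Q_t1(x)>0$. If $X$ is lattice, then $Q_t^X(x,\cdot)$ has at most $1+1/\ell$ atoms in $I$ and no other mass there. The largest atom of $\mu_t^x$ then does not tend to zero, and weak convergence to $\bar\nu$ is impossible. If every $X_t$ is singular, the singular mass of $\mu_t^x$ does not tend to zero, and convergence in total variation is impossible.
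\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Convergence in total variation to the absolutely continuous measure $\bar\nu$ implies (S). Together with Proposition~\ref{p:no}, this proves necessity. For sufficiency, we assume in cases (P) and (N) only that (S$'$) holds. By Lemma~\ref{l:S}, this will also show that (a), (b) and (c) each imply (S) in these cases. Condition (A) is satisfied: a periodic $V$ can return to zero only at multiples of $\ell/c_X$, and a lattice $X$ has singular distributions.

Let $T$ be a stopping time such that $V_T=a$ on $\{T<\infty\}$, and let $m(s)\,ds$ be the absolutely continuous part of $\E_x[e^{\sigma T};T\in ds]$. For $0\le f\le g_\beta$ and $t>L$,
\[
 t^\alpha e^{\sigma t}Q_tf(x)\ge t^\alpha\int_0^Lm(s)e^{\sigma(t-s)}Q_{t-s}f(a)\,ds .
\]
Approximate $m$ in $L^1[0,L]$ by step functions, and use \eqref{e:window} and \eqref{e:bdd}. The right-hand side converges to $h(a)\,\nu f\int_0^Lm$, uniformly in $f$. Suppose that $T$ can be chosen to make $h(a)\int_0^\infty m$ arbitrarily close to $h(x)$. Then
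\[
 \liminf_{t\to\infty}\inf_{0\le f\le g_\beta}\bigl(t^\alpha e^{\sigma t}Q_tf(x)-h(x)\,\nu f\bigr)\ge0 .
\]
Applying this to $g_\beta-f$, and using \eqref{e:main} for $g_\beta$, gives the matching upper bound. It remains to construct $T$. Note that the mass of the singular part is submultiplicative under convolution of positive measures.

\emph{Cases (P) and (N).} Since $D_0(b)=0$, \eqref{e:hit} gives
\begin{equation}\label{e:hH}
 h(x)=h(0)\,\E_x[e^{\sigma H}],\qquad x\in E.
\end{equation}
By the invariance of $h$, $\Lambda(ds)=\E_0[e^{\sigma H(t_0)};H(t_0)\in ds]$ is a probability measure. By (S$'$), its singular part has mass $\varsigma<1$. Let $T_0=H$ and $T_{k+1}=H(T_k+t_0)$. Then $\E_x[e^{\sigma T_k};T_k\in\cdot]$ is the convolution of $\Lambda^{*k}$ with a measure of mass $h(x)/h(0)$. So its singular part has mass at most $\varsigma^kh(x)/h(0)$, and we take $T=T_k$ with $k$ large.

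\emph{Case (T).} By \eqref{e:up},
\[
 \Lambda_{x,a}(ds)=\frac{h(a)}{h(x)}\,\E_x[e^{\sigma\tau_a^+};\tau_a^+\in ds]
\]
is a probability measure, and $\Lambda_{x,a+L}=\Lambda_{x,a}*\Lambda_{a,a+L}$. Start $X$ from zero, and choose $L\ge1$ so large that $X_t$ is non-singular on $\{\sup_{s\le t}|X_s|<L\}$. By (K), the measure
\[
 \Lambda(ds)=\E\bigl[e^{(\sigma-q_X)T_L^+};\,T_L^+\in ds,\ T_L^+<T_{-L}^-\bigr]
\]
is non-singular. For $a>L$, spatial homogeneity gives $\Lambda_{a,a+L}\ge\frac{h(a+L)}{h(a)}\Lambda$. Lemma~\ref{l:below}(iv), with $p=\rho$ and $\theta_*$ in place of $\beta$, gives $\E_a[e^{\sigma H}]\le Ce^{\theta_*a}\le CW_{-\sigma}(a)$ for $a\ge1$. By \eqref{e:hit}, $h$ is therefore comparable on $[1,\infty)$ to the increasing function $W_{-\sigma}$. It follows that the absolutely continuous mass of $\Lambda_{a,a+L}$ is bounded away from zero for $a>L$. Hence the singular mass of $\Lambda_{x,a}$ tends to zero as $a\to\infty$, and we take $T=\tau_a^+$ with $a$ large.
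\end{proof}

Before proving the last part, suppose that (P) holds and $p_\beta>\sigma$, which implies $\beta<\theta_\sigma$. Fix $p$ with $\sigma<p<p_\beta\wedge\sigma_0$. By \eqref{e:hH} and Lemma~\ref{l:below}(iv), $h\le Cg_\beta$. Taking $f=h$ in \eqref{e:abel} gives $\nu h=1$. Consequently,
\[
 K_t=Q_t-e^{-\sigma t}h\otimes\nu\quad\text{satisfies}\quad K_{t+s}=K_tK_s\quad\text{and}\quad\nu K_t=0 .
\]

\begin{proof}[Proof of Theorem~\ref{t:main}(iv)]
Assume (P) and (S). By part (iii) and \eqref{e:locb}, the function $\varepsilon(t)=e^{\sigma t}\|K_t(0,\cdot)\|_{\TV(g_\beta)}$ is bounded and tends to zero. The Markov property at $H$ and \eqref{e:hH} give
\begin{align*}
 e^{\sigma t}\|K_t(x,\cdot)\|_{\TV(g_\beta)}
 &\le e^{\sigma t}\E_x[g_\beta(V_t);t<H\wedge\tau_\partial]+\E_x[e^{\sigma H}\varepsilon(t-H);H\le t]+C\,\E_x[e^{\sigma H};H>t]\\
 &\le Cg_\beta(x)\Bigl(e^{-(p-\sigma)t/2}+\sup_{s\ge t/2}\varepsilon(s)\Bigr).
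\end{align*}
In the second line we split the middle term at $H=t/2$ and used Lemma~\ref{l:below}(iv). Thus $e^{\sigma t}\|K_t\|_\beta\to0$. By submultiplicativity, $e^{\sigma t}\|K_t\|_\beta\le Ce^{-\gamma t}$ for some $\gamma>0$.

The function $h_0$ is positive, because $Q_t1(x)$ is non-increasing in $t$ and $e^{\sigma t}Q_t1(x)$ has a positive limit. Writing $r=e^{\sigma t}\mu K_t$, we have
\[
 \P_\mu(V_t\in\cdot\mid t<\tau_\partial)-\bar\nu=\frac{r-r(E)\bar\nu}{e^{\sigma t}\mu Q_t1}.
\]
The denominator is at least $\mu h_0$, and \eqref{e:exp} follows.

Conversely, suppose that the convergence is exponentially fast. Then (A) and (S) hold by parts (ii) and (iii). For integers $k$,
\[
 \frac{e^{\sigma}Q_{k+1}1(x)}{Q_k1(x)}=e^\sigma\mu_k^xQ_11=1+O\bigl(\|\mu_k^x-\bar\nu\|_{\TV}\bigr).
\]
The errors are summable, so $e^{\sigma k}Q_k1(x)$ has a positive limit. By \eqref{e:main}, $\alpha=0$, and we are in case (P).
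\end{proof}

The last argument shows slightly more: in cases (N) and (T), under (A), the distances $\|\mu_k^x-\bar\nu\|_{\TV}$ are not even summable.

\section{The optimal rate of convergence}\label{s:rate}

In this section we assume (P) and $p_\beta>\sigma$, and write $g=g_\beta$. Kernels act on the Banach space $B$ of complex measurable functions with norm $\sup_E|f|/g$, and their operator norm is $\|\cdot\|_\beta$. For an operator $K$ on $B$, let $\|K\|_{\mathrm{ess}}$ be its distance from the compact operators, and $r_{\mathrm{ess}}(K)=\lim_k\|K^k\|_{\mathrm{ess}}^{1/k}$. Points of the spectrum of modulus greater than $r_{\mathrm{ess}}(K)$ are eigenvalues of finite multiplicity \cite{Nus}.

\begin{lemma}\label{l:cont}
If $\mu$ is absolutely continuous and $\mu g<\infty$, then $r\mapsto\mu Q_r$ is continuous in $\TV(g)$, and each $\mu Q_r$ is absolutely continuous.
\end{lemma}

\begin{proof}
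By \eqref{e:locb}, it is enough to prove continuity at $r=0$, for $\mu$ with compact support in $(b,0)$ or in $(0,\infty)$. As $r\downarrow0$, $\mu Q_r$ then differs by $o(1)$ in total variation from the convolution of $\mu$ with the law of $Y_r$ or $X_r$. This convolution tends to $\mu$, and \eqref{e:locb} with exponent $\beta+1$ takes care of the weight. It follows that $\mu Q_r$ is the limit in total variation of $q\mu Q_rR_q$ as $q\to\infty$. These measures are absolutely continuous by \eqref{e:res}.
\end{proof}

\begin{proposition}\label{p:ess}
We have $r_{\mathrm{ess}}(Q_1)\le e^{-\min\{p_\beta,\sigma_{\mathrm s}\}}$.
\end{proposition}

\begin{proof}
It suffices to show that $\|Q_{k+1}\|_{\mathrm{ess}}\le C(e^{-p_\beta k}+\|S_k\|_\beta)$, with $C$ independent of $k$. Fix $k$. For $x>0$, the Markov property at $T_0^-$ and \eqref{e:locb} give
\[
 Q_{k+1}g(x)\le e^{-p_\beta(k+1)}g(x)+C_k\P_x(T_0^-\le k+1).
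\]
We may therefore choose $M>0$ such that $Q_{k+1}g\le2e^{-p_\beta k}g$ on $(M,\infty)$.

Take a grid $b<a_1<\dots<a_m=M$, whose gaps, including $a_1-b$, are at most $1$. For $x\le M$, let $a(x)$ be the smallest grid point not below $x$, and let $\tau=\tau^+_{a(x)}$. The grid can be chosen so that $\sup_{x\le M}\P_x(1<\tau\wedge\tau_\partial)$ is as small as we wish. Indeed, for $x\le a_1<0$, this probability is at most the probability that $Y$ needs more than unit time to rise by $a_1-b$. For $x\in[a_1,M]$, it is controlled by \eqref{e:up} with $q=1$ and the uniform continuity of $W_V^{(1)}(\cdot,b)$ on $[a_1,M]$.

Write $Q_k(a,\cdot)=S_k(a,\cdot)+\mu_a$, with $\mu_a$ absolutely continuous. For $x\le M$,
\[
 Q_{k+1}f(x)=\E_x[Q_kf(V_1);\,1<\tau\wedge\tau_\partial]+\E_x[S_k(a(x),\cdot)Q_{1-\tau}f;\,\tau\le1]+\E_x[\mu_{a(x)}Q_{1-\tau}f;\,\tau\le1].
\]
For a suitable grid, the first term has operator norm at most $e^{-p_\beta k}$. The second has norm at most $C\|S_k\|_\beta$, by \eqref{e:locb}. By Lemma~\ref{l:cont}, the finitely many maps $r\mapsto\mu_{a_i}Q_r$ are uniformly continuous on $[0,1]$. Rounding $\tau$ to a finite set of values therefore approximates the third term in norm by operators of finite rank. So this term is compact.
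\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
The limit $\omega=\lim_tt^{-1}\log\|K_t\|_\beta$ exists by submultiplicativity. We begin with three lower bounds.

Since $\nu$ is absolutely continuous, $\|K_t\|_\beta\ge\|S_t\|_\beta$, and so $\omega\ge-\sigma_{\mathrm s}$.

Next, by \eqref{e:hH} and Lemma~\ref{l:below}(iv), $h(x)\le Ce^{\sigma s}\P_x(H\le s)+Ce^{-(p-\sigma)s}g(x)$ for every $s$. Hence $h(x)/g(x)\to0$ as $x\to\infty$. Since $\liminf_{x\to\infty}Q_tg(x)/g(x)\ge e^{-p_\beta t}$, we obtain $\omega\ge-p_\beta$.

Now let $q_0\ne-\sigma$ be a zero of $D^{(q)}(b)$ with $\Re q_0>-\rho$. Choose $x\in(b,0)$ with $w_{q_0}(x-b)\ne0$, and a bounded $f$ supported in $(0,1)$ with $\int f(y)e^{-\theta(q_0)y}dy\ne0$. By \eqref{e:res}, the Laplace transform of $K_tf(x)$ is
\[
 \frac{w_q(x-b)}{D^{(q)}(b)}\int f(y)e^{-\theta(q)y}\,dy-\frac{h(x)\,\nu f}{q+\sigma},
\]
which has a pole at $q_0$. The transform is analytic for $\Re q>\omega$, so $\omega\ge\Re q_0$. Hence $\omega\ge-\sigma_1$.

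For the upper bound, suppose that $\omega>-\min\{p_\beta,\sigma_{\mathrm s}\}$. We must show that $\omega\le-\sigma_1$. The operator $K_1$ has spectral radius $e^\omega$, and differs from $Q_1$ by an operator of rank one. By Proposition~\ref{p:ess}, it has an eigenvalue of modulus $e^\omega$ with a finite-dimensional eigenspace. The commuting operators $K_t$ preserve this space, so they have a common eigenvector $\phi$ in it. The corresponding eigenvalue is measurable and multiplicative in $t$, and hence $K_t\phi=e^{q_0t}\phi$ with $\Re q_0=\omega$.

Since $\nu K_t=0$, we have $\nu\phi=0$ and $Q_t\phi=e^{q_0t}\phi$. Thus $R_q\phi=\phi/(q-q_0)$ for large $q$. For $\Re q>-p_\beta$, we have $\Re\theta(q)>\theta(-p_\beta)\ge\beta$. By \eqref{e:res} and Lemma~\ref{l:an}, $R_q\phi(x)$ therefore extends meromorphically to this half-plane, with poles only at zeros of $D^{(q)}(b)$. It has no pole at $-\sigma$, because $\nu\phi=0$. So $q_0$ is a zero other than $-\sigma$, and $\omega\le-\sigma_1$. This identifies $\omega$, and \eqref{e:exp} follows as in the proof of Theorem~\ref{t:main}(iv).

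Finally, assume the absolute continuity hypothesis in the statement. By \cite[Theorem~27.7]{Sato}, each of $X$ and $Y$ either has absolutely continuous distributions, or is a compound Poisson process with drift and absolutely continuous jumps. In a half-line of the first kind, the law of $V$ becomes absolutely continuous immediately. In one of the second kind, this happens at the first jump. Absolute continuity persists, by Lemma~\ref{l:cont}, so $S_t$ receives mass only from the path which moves by drift alone. After time $|b|/c_Y$ this path is a path of $X$ in $(0,\infty)$. Hence $\|S_t\|_\beta\le Ce^{-p_\beta t}$, and $\sigma_{\mathrm s}\ge p_\beta$.
\end{proof}

\appendix
\section{Gaussian components}\label{s:gauss}

Let $\sigma_X$ and $\sigma_Y$ be the Gaussian coefficients of $X$ and $Y$, and suppose now that $\sigma_X>0$. There is then some freedom in the way the refracted process leaves zero. Noba \cite[section~3]{Noba} constructs it, as a Feller process, from the excursion measure $n=n_++c_0n_-$; we take his landing function to be trivial. Here $n_+$ is built as before from the excursions of $X$ which start upwards, and an excursion which creeps down to zero ends there. The measure $n_-$ is the excursion measure of $Y$, restricted to paths which start downwards. The constant $c_0\ge0$ is a parameter, equal to zero if $\sigma_Y=0$.

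Put $c=c_0\sigma_Y^2/2$. We assume that $\Pi_X\ne0$ or $c>0$, since otherwise the process can never move from zero into the negative half-line. For $y<0$, add $c\,w_q'(-y)$ to $D(q,\lambda;y)$. For $y<0<x$, add $c\,W_q(x)w_q'(-y)$ to $W_V^{(q)}(x,y)$.

\begin{proposition}
With these definitions, Theorems~\ref{t:main} and~\ref{t:rate} hold when $\sigma_X>0$. In particular, the Yaglom limit exists, and is attained in total variation, unless \textup{(E)} holds.
\end{proposition}

\begin{proof}
The description of the first phase under $n_+$ is unchanged. It follows from the resolvent density $\Phi_X'(q)e^{-\Phi_X(q)y}$ of $X$ at $y>0$ and the compensation formula.

To find the contribution of $n_-$ when $\sigma_Y>0$, take $X=Y$, $q_X=q_Y$ and $c_0=1$, so that $U=Y$. Write $\theta=\theta(q)$. The resolvent of $Y$ killed below $b$ shows that the right-hand side of \eqref{e:kappa} is $e^{-\theta b}/w_q(-b)$, and that $N_q(y)=e^{-\theta y}-e^{-\theta b}w_q(-y)/w_q(-b)$ for $y<0$. In this case the unmodified $D^{(q)}(y)$ equals $e^{-\theta y}-\frac12\sigma_Y^2w_q'(-y)$. To see this, take Laplace transforms in $-y$ and use
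\[
 \frac{\psi(\lambda)-\psi(\theta)}{\lambda-\theta}=\frac{\psi(\theta)}{\theta}+\frac{\sigma_Y^2}{2}\lambda+\iint(1-e^{\lambda u})e^{-\theta v}\,\tP .
\]
Subtracting the part due to $n_+$, we find that $c_0n_-$ contributes
\[
 c\,\frac{w_q'(-b)}{w_q(-b)}\quad\text{to \eqref{e:kappa}},\qquad c\Bigl(w_q'(-y)-\frac{w_q'(-b)}{w_q(-b)}w_q(-y)\Bigr)\quad\text{to }N_q(y).
\]
So, for general $X$, \eqref{e:kappa} and the last expression in \eqref{e:N} hold with the modified $D$. The new terms cancel in \eqref{e:star}, whose proof allows for creeping. This establishes Proposition~\ref{p:res}.

The other changes are as follows. When $c>0$, the new terms are entire in $q$, do not involve $\lambda$, and are dominated by means of $|w_q'|\le(W_Y^{(r)})'$. Lemma~\ref{l:an}(i) and the bound in case (E) of Proposition~\ref{p:no} are therefore unaffected. In Lemma~\ref{l:an}(iii), the additional term $\sigma_X^2\omega^2/2$ forces $\omega=0$ when $a=\theta_*$. In Lemma~\ref{l:below}, zero is accessible from above by creeping, and excursions enter $(b,0)$ with positive measure because $\Pi_X\ne0$ or $c>0$. The latter fact also gives $\kappa(0)>0$. The right-hand side of \eqref{e:D1} gains the term $\sigma_X^2/2$. Finally, $c_X=\infty$ and (a) holds, so the first step of Lemma~\ref{l:per} shows that $\eta$ is not carried by a lattice, and Lemma~\ref{l:S} gives (S$'$). The remaining arguments apply as written.
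\end{proof}

\end{document}
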